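\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{re}[thm]{Remark}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Par}{Par}

\begin{document}
\title{Noetherianity up to permutation of subvarieties of the infinite Grassmannian}
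\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\textit{Draisma conjectured that the infinite Grassmannian is Noetherian up to the action of the infinite symmetric group. In characteristic zero, we prove that every irreducible stable closed subset is cut out by finitely many orbits of equations and that every proper one is Noetherian up to this action. We also prove the conjecture on the dense set where no Pl\"ucker coordinate vanishes. The conjecture for arbitrary closed subsets remains open.}
\end{abstract}
\maketitle

Fix an algebraically closed field $K$. For $n,r\geq0$, put $E_{n,r}=\{-n,\dots,-1,1,\dots,r\}$ and let $\Gr_{n,r}$ be the affine cone over the Grassmannian of $r$-dimensional subspaces of $K^{E_{n,r}}$. There are maps
$$
\Gr_{n+1,r}\longrightarrow\Gr_{n,r}\longleftarrow\Gr_{n,r+1}
$$
which keep the Pl\"ucker coordinates whose index set avoids $-n-1$, respectively contains $r+1$. Their inverse limit $\Gr_\infty$ is the affine infinite Grassmannian. A subset is closed if it is the zero set of a collection of polynomials in the Pl\"ucker coordinates. The group $S_\infty$ of finitary permutations of $-\NN\cup\NN$ permutes these coordinates transitively, up to sign. A stable subset is called $S_\infty$-Noetherian if its stable closed subsets satisfy the descending chain condition. Is $\Gr_\infty$ itself $S_\infty$-Noetherian?\bigskip

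Draisma conjectured that it is, over every field; see \cite[Conjecture 1.1]{kumar}. The two maps above are deletion and contraction, so this is an algebraic form of the matroid minor conjecture. Over a finite field it implies the well-quasi-ordering theorem announced in \cite{ggw14}. Over any field it implies that graphic matroids are well-quasi-ordered, which is known through the graph minor theorem \cite{rs}. Kumar \cite{kumar} disproved the ideal-theoretic version and records the topological one as open. Noetherianity is known for the much larger group $\GL_\infty$, even on the ambient space \cite{draisma-eggermont,nekrasov}. For permutations, it is known for subspaces of a fixed dimension \cite{cohen,hillar-sullivant,draisma}. Over a finite field, the corresponding statement on matroids is known for bounded branch-width \cite{ggw02} and hence when a planar graph is excluded \cite{ggw07}.\bigskip

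Here we settle the question for irreducible closed subsets in characteristic zero. These subsets have continuous moduli and unbounded branch-width, so the results for fixed dimension or finite fields do not reach them. We show that every proper one consists of limits of Cauchy-like matrices of bounded displacement rank, and that such limits form a Noetherian space. We do not prove the full conjecture: for example, our methods say nothing about the closed subset given by all graphs.

\subsection*{Notation and conventions}
A \emph{subspace on} a finite set $E$ is a linear subspace $L\subseteq K^E$. Its \emph{rank} is $\dim L$ and its \emph{corank} is $|E|-\dim L$. For $F\subseteq E$, let $L^F$ be the projection of $L$ to $K^F$ and let $L_F=L\cap K^F$. The \emph{deletion} of $F$ is $L\setminus F=L^{E\setminus F}$ and the \emph{contraction} of $F$ is $L/F=L_{E\setminus F}$. A \emph{minor} is the result of deletions and contractions.

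A set $B\subseteq E$ is a \emph{basis} if $L\to K^B$ is bijective. Then $L$ is the row space of $(I\mid A)$ for a unique $B\times(E\setminus B)$ matrix $A$, which we call a \emph{matrix of} $L$. Omitting a row contracts an element and omitting a column deletes one. Every minor is given by a submatrix for a suitable basis. We call $L$ \emph{uniform} if all square submatrices of $A$ are invertible, i.e.\ if no Pl\"ucker coordinate of $L$ is zero. The connectivity function
$$
\lambda_L(F)=\dim L^F/L_F=\rk A[B\cap F,E\setminus(B\cup F)]+\rk A[B\setminus F,F\setminus B]
$$
is symmetric and submodular. \emph{Tutte's linking theorem} states that for disjoint $F,G\subseteq E$ there is a minor $N$ on $F\cup G$ with $\lambda_N(F)=\min\{\lambda_L(Z)\mid F\subseteq Z\subseteq E\setminus G\}$. See \cite{oxley} for these facts.

For $X\subseteq\Gr_\infty$, we write $X_{n,r}$ for the closure of the image of $X$ in $\Gr_{n,r}$. A closed set $X$ is determined by the sets $X_{n,r}$. Stable always means $S_\infty$-stable.

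\section{The main results}

\begin{de}
A point of $\Gr_{n,r}$ or $\Gr_\infty$ is \emph{uniform} if none of its coordinates is zero. A closed subset $X\subseteq\Gr_\infty$ is \emph{generically uniform} if the uniform points of $X_{n,r}$ are dense in $X_{n,r}\setminus\{0\}$ for all $n,r$.
\end{de}

\begin{exs}~
\begin{itemize}
\item[(a)] An irreducible stable closed subset $X$ is generically uniform. Indeed, if $X\neq\{0\}$, then by transitivity no coordinate vanishes identically on the irreducible variety $X_{n,r}$. The same holds when $X$ has finitely many irreducible components, since each is preserved by the infinite alternating group, which is still transitive on the coordinates.
\item[(b)] The closure of any set of uniform points is generically uniform.
\item[(c)] A point whose coordinate with index set $\NN$ is non-zero is given by that coordinate and an $\NN\times(-\NN)$ matrix. The points given by Cauchy matrices $(u_iv_j/(x_i-x_j))_{i,j}$ have a proper irreducible stable closure. This is the variety of generalised Reed--Solomon codes. It contains realisations of all uniform matroids.
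\end{itemize}
\end{exs}

\begin{main}
Assume that $\cha(K)=0$. Let $X\subseteq\Gr_\infty$ be a stable closed subset which is irreducible or, more generally, generically uniform.
\begin{itemize}
\item[(a)] The set $X$ is the zero set in $\Gr_\infty$ of finitely many $S_\infty$-orbits of polynomials.
\item[(b)] If $X\neq\Gr_\infty$, then $X$ is $S_\infty$-Noetherian.
\end{itemize}
\end{main}

The closed subsets of $X$ in (b) need not be irreducible or generically uniform. Applying (b) to the closures of the members of a descending chain gives the following.

\begin{cor}\label{cor_uniform}
If $\cha(K)=0$, then the set of uniform points of $\Gr_\infty$ is $S_\infty$-Noetherian.
\end{cor}

\begin{re}
The corollary, and the Main Theorem for irreducible $X$, extend to every field of characteristic zero. The topology on its points is induced from the algebraic closure, and taking closures preserves stability and irreducibility.
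\end{re}

The Main Theorem follows from two results on finite-dimensional subspaces.

\begin{de}
A \emph{closed class} is a collection of subspaces on finite sets that is closed under bijections of ground sets and under minors, and that meets every Grassmannian in a Zariski-closed set. It is \emph{proper} if it omits some subspace.
\end{de}

Passing to a submatrix is a morphism on a chart of the Grassmannian. So the Zariski closure of a collection that is closed under bijections and minors is a closed class.

\begin{de}
Let $L$ be a subspace on $E$ and let $x\in K^E$ act on $K^E$ by coordinatewise multiplication. The \emph{displacement rank} of $x$ is
$$
\delta_L(x)=\dim(L+xL)-\dim L.
$$
We call $x$ \emph{$k$-good} if $\delta_L(x)\leq k$ and no value occurs more than $k$ times in $x$. We call $x$ \emph{balanced} on $S\subseteq E$ if no value occurs more than $|S|/2$ times in $x|_S$. Let $\cW_k$ consist of all $L$ such that, for every $S\subseteq E$ with $|S|\geq2$, some $x$ with $\delta_L(x)\leq k$ is balanced on $S$.
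\end{de}

By Lemma \ref{lm_delta} below, $\delta_L(x)\leq k$ means that a matrix of $L$ satisfies
$$
(x_i-x_j)A_{ij}=u_i\cdot v_j\qquad\text{for some }u_i,v_j\in K^k.
$$
Such matrices are called Cauchy-like; see \cite{kkm,heinig-rost}. Examples come from evaluating the sections of a line bundle at points of a curve that has a function $x$ of degree $k$.

\begin{thm}\label{thm_cauchy}
Assume that $\cha(K)=0$. For every proper closed class $\cX$ there is a $k$ such that every uniform member of $\cX$ has a $k$-good vector.
\end{thm}

\begin{thm}\label{thm_dcc}
In every characteristic, $\cW_k$ is a closed class and every descending chain of closed classes contained in $\cW_k$ stabilises.
\end{thm}

Theorem \ref{thm_cauchy} is a relative of Castelnuovo's lemma and its generalisations, which place points lying on many quadrics on a rational normal scroll; see \cite{petrakiev}. Explicit equations for configurations on rational normal curves are studied in \cite{cgms}. Theorem \ref{thm_dcc} extends the theorem of Geelen, Gerards and Whittle \cite{ggw02}, and its proof builds on theirs.

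\section{Structure of the proof}

This section deduces the Main Theorem from Theorems \ref{thm_cauchy} and \ref{thm_dcc}. Those two theorems are proved independently of each other in Sections \ref{sec_uniform} and \ref{sec_dcc}.

\subsection{Displacement rank}

\begin{lm}\label{lm_delta}
Let $L$ be a subspace on $E$ with matrix $A$ and let $x\in K^E$.
\begin{itemize}
\item[(a)] We have $\delta_L(x)=\rk((x_i-x_j)A_{ij})_{i,j}$. So $\delta_L(x)$ is subadditive in $x$, does not increase when passing to a minor, and is unchanged by applying to the entries of $x$ a M\"obius transformation that keeps them finite.
\item[(b)] The indicator vector of $F$ has displacement rank $\lambda_L(F)$. If $F$ is a level set of $x$, then $\lambda_L(F)\leq\delta_L(x)$. Changing $s$ entries of $x$ changes $\delta_L(x)$ by at most $s$.
\item[(c)] Let $N$ be a minor whose ground set contains $F$, with $\lambda_N(F)=\lambda_L(F)$. If $x$ is constant on $E\setminus F$, then $\delta_N(x)=\delta_L(x)$.
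\end{itemize}
\end{lm}
\begin{proof}
Modulo $L$, the product of $x$ with row $i$ of $(I\mid A)$ equals $((x_j-x_i)A_{ij})_j$. This gives the formula in (a). A M\"obius transformation only rescales the rows and columns of this matrix.

If $F$ is a level set, then the block with rows and columns in $F$ is zero, and the two off-diagonal blocks are rescalings of those defining $\lambda_L(F)$. This gives (b), using subadditivity for the last claim.

For (c), assume that $x$ vanishes outside $F$ and choose a basis for which $N$ is given by a submatrix. In the two blocks defining $\lambda_L(F)$, the omitted columns, respectively rows, are combinations of those that are kept. The same then holds for the matrix in (a).
\end{proof}

\begin{lm}\label{lm_W}~
\begin{itemize}
\item[(a)] The collection $\cW_k$ is a closed class.
\item[(b)] If $L\setminus\{c\}\in\cW_k$, then $L\in\cW_{k+1}$.
\item[(c)] If $L$ has a $k$-good vector, then $L\in\cW_{2k}$.
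\end{itemize}
\end{lm}
\begin{proof}
(a) Closure under minors follows from Lemma \ref{lm_delta}(a). For fixed $E$ and $S$, the subspaces having a suitable vector form a constructible set. A point $L$ in its closure is the specialisation of a subspace $L'$ over the algebraic closure of $K((t))$, with a vector $x$ that is balanced on $S$ and has $\delta_{L'}(x)\leq k$.

Choose a smallest closed ball containing $x_c$ for more than half of the $c\in S$. Its radius is positive, so after an affine change it is the unit ball. The reduction of $x$ lies in $\PP^1(K)^E$. It is balanced on $S$, because neither a smaller ball nor the complement of the unit ball contains more than half of the values. After a M\"obius transformation over $K$, this reduction lies in $K^E$. Its displacement rank for $L$ is at most $k$ by semicontinuity.

(b) Any extension of a vector from $E\setminus\{c\}$ to $E$ raises the displacement rank by at most $1$. If $|S\setminus\{c\}|\geq2$, take a vector balanced on $S\setminus\{c\}$ and give $c$ a new value. Otherwise take the indicator vector of $c$.

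(c) The $k$-good vector works when $|S|\geq2k$. For smaller $S$, take a vector that is injective on $S$ and zero elsewhere.
\end{proof}

\begin{lm}\label{lm_local}
Assume Theorem \ref{thm_dcc}. For every $k$ there is a $w$ such that $L\in\cW_k$ whenever all minors of $L$ on at most $w$ elements lie in $\cW_k$.
\end{lm}
\begin{proof}
Let $\cX_w$ consist of the members of $\cW_{k+1}$ whose minors on at most $w$ elements lie in $\cW_k$. These closed classes form a descending chain with intersection $\cW_k$. So $\cX_w=\cW_k$ for some $w$. Let $L$ satisfy the condition for this $w$. By induction on the size of the ground set, $L\setminus\{c\}\in\cW_k$ for any element $c$. Hence $L\in\cW_{k+1}$, and so $L\in\cX_w=\cW_k$.
\end{proof}

\subsection{Passing from $\Gr_\infty$ to closed classes}

Let $X\subseteq\Gr_\infty$ be stable and closed. Let $\cX(X)$ be the Zariski closure of the collection of subspaces represented, up to a bijection of ground sets, by non-zero points of the sets $X_{n,r}$. Any minor of a subspace is obtained by a permutation followed by a projection $\Gr_{n',r'}\to\Gr_{n,r}$. So $\cX(X)$ is a closed class.

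\begin{lm}\label{lm_proper}
If $X\neq\Gr_\infty$, then $\cX(X)$ is proper.
\end{lm}
\begin{proof}
Suppose that it is not, and fix $m$. Some component of $X_{m+2,m+2}$ dominates the Grassmannian. Write its generic point as $(c,A)$, where $c\neq0$ is the coordinate of the basis $\{1,\dots,m+2\}$ and $A$ is the matrix. After omitting at most one entry, the entries of $A$ are algebraically independent over $K(c)$. So $A$ has an $(m+1)\times(m+1)$ submatrix
$$
\begin{pmatrix}a&\beta\\ \alpha&A'\end{pmatrix}
$$
whose entries are algebraically independent over $K(c)$. Pivoting on $a$ shows that $(\pm ca,A'-\alpha\beta/a)$ is a point of $X_{m,m}$. Its entries are algebraically independent over $K$. Hence $X_{m,m}=\Gr_{m,m}$ for all $m$, and $X=\Gr_\infty$.
\end{proof}

The set $X$ need not be a cone. The next lemma takes care of this.

\begin{lm}\label{lm_cone}
Let $Y\subseteq\Gr_\infty$ be a stable closed cone whose stable closed subcones satisfy the descending chain condition. Then $Y$ is $S_\infty$-Noetherian.
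\end{lm}
\begin{proof}
By Noetherian induction, we may assume this for all proper stable closed subcones. Let $X_1\supseteq X_2\supseteq\dots$ be stable closed subsets, not all equal to $Y$. The \emph{spread} of a non-zero element of the graded ring $K[Y]$ is the difference between the highest and lowest degrees occurring in it. Choose a non-zero $f$ of minimal spread that vanishes on some $X_{i_0}$, and let $f^+$ be its top homogeneous part. The orbit of $f^+$ defines a proper stable closed subcone $Y'$, so the chain $X_i\cap Y'$ stabilises.

Let $\omega\in X_{i_0}\setminus Y'$ and $i\geq i_0$. After translating $f$, we have $f^+(\omega)\neq0$. If $g\neq0$ vanishes on $X_i$, then so does $f^+g-g^+f$, which is zero or has smaller spread than $g$. By induction on the spread, it vanishes at $\omega$. Since $f(\omega)=0$, we get $g(\omega)=0$. Hence $\omega\in X_i$, and the chain $X_i\setminus Y'$ stabilises as well.
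\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $Y^{(k)}$ be the set of points of $\Gr_\infty$ all of whose non-zero projections represent members of $\cW_k$. It is a stable closed cone. By Lemma \ref{lm_local}, it suffices to impose this condition on the projections to $\Gr_{n,r}$ with $n+r\leq w$ of all translates of the point. So $Y^{(k)}$ is cut out by finitely many orbits of polynomials. The map $Y\mapsto\cX(Y)$ embeds the poset of non-empty stable closed subcones of $Y^{(k)}$ into the poset of closed classes in $\cW_k$. By Theorem \ref{thm_dcc} and Lemma \ref{lm_cone}, the set $Y^{(k)}$ is $S_\infty$-Noetherian.

Now let $X\neq\Gr_\infty$ be generically uniform. By Lemma \ref{lm_proper}, Theorem \ref{thm_cauchy} and Lemma \ref{lm_W}(c), the uniform members of $\cX(X)$ lie in some $\cW_k$. As $\cW_k$ is closed, $X\subseteq Y^{(k)}$. Both claims follow. For $X=\Gr_\infty$, claim (a) is trivial.
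\end{proof}

\section{Uniform subspaces in a proper closed class}\label{sec_uniform}

In this section $\cha(K)=0$, and we prove Theorem \ref{thm_cauchy}. A \emph{relation} of degree $d$ of a subspace $L\subseteq K^E$ is a non-zero element of the kernel of the multiplication map $\Sym^dL\to K^E$. Equivalently, it is a non-zero form that vanishes on the columns of $(I\mid A)$.

\begin{lm}\label{lm_relation}
For every proper closed class $\cX$ there are $m\geq2$ and $d$ such that every member of rank $m$ has a relation of degree at most $d$.
\end{lm}
\begin{proof}
For some $s\geq1$, the $s\times s$ matrices of members of $\cX$ are not dense. Put $m=3s$ and let $\mathcal{A}$ be the variety of $m\times m$ matrices of members of $\cX$. Suppose that a component of $\mathcal{A}$ has codimension at most $m$. Choose a transcendence basis of its function field among the entries. At most $m$ entries are omitted, so there are $s$ rows with at most two omitted entries each. These rows contain an $s\times s$ submatrix with algebraically independent entries, a contradiction.

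So $\mathcal{A}$ does not become dense after rescaling columns. Hence a non-zero polynomial that is homogeneous in each column vanishes on $\mathcal{A}$. Let $d_0$ be its degree.

Let $A$ be a matrix of a member of rank $m$. Take $\ell$ minimal such that a non-zero multihomogeneous polynomial $g$ of degree at most $d_0$ vanishes on all $\ell$-tuples of columns of $A$ with distinct indices. Then $1\leq\ell\leq m$. By minimality, we can substitute $\ell-1$ columns into $g$ and obtain a non-zero form, which vanishes on all other columns. Multiplying by one linear form for each of these $\ell-1$ columns and for each column of $I$ gives a relation of degree at most $d_0+2m$.
\end{proof}

Theorem \ref{thm_cauchy} therefore follows from the next statement.

\begin{prop}\label{prop_key}
For all $m\geq2$ and $d\geq1$ there is a $k$ with the following property. If $L$ is uniform and every contraction of $L$ of rank $m$ has a relation of degree at most $d$, then $L$ has a $k$-good vector.
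\end{prop}

We use four classical facts; see \cite{harris} and \cite[Chapter III]{acgh} for the first three. Let $Y\subseteq\PP^{s-1}$ be irreducible and non-degenerate, and let $Y'$ be the closure of its projection from a point $p$.
\begin{itemize}
\item[(P1)] We have $\deg Y\geq s-\dim Y$.
\item[(P2)] If $\dim Y'=\dim Y$, then $\deg Y=a\deg Y'+\mult_pY$, where $a$ is the degree of the projection. This applies in particular when $p\notin Y$.
\item[(P3)] Let $p$ be a general point of $Y$. If $Y$ has codimension at least $1$, then $\dim Y'=\dim Y$. If it has codimension at least $2$, then $a=1$. The latter is the trisecant lemma.
\item[(P4)] An irreducible surface containing two lines through a general point is a plane or a quadric.
\end{itemize}

\subsection{Passing to an infinite matrix}

We prove Proposition \ref{prop_key} by induction on $m$. An injective vector $x$ has $\delta_L(x)$ bounded by both the rank and the corank of $L$. For $m=2$, the hypothesis forces the rank to be at most $1$ or the corank to be at most $d$. This settles that case.

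Let $m\geq3$ and put $e=m-2$. Suppose that $L_1,L_2,\dots$ satisfy the hypothesis and that $L_\nu$ has no $\nu$-good vector. Then their ranks and coranks tend to infinity. By induction, after passing to a subsequence, $L_\nu$ has a contraction of rank $m-1$ with no relation of degree at most $\nu$. Choose a matrix $A_\nu$ of $L_\nu$ in which this contraction is given by $m-1$ of the rows.

Take an ultraproduct along a non-principal ultrafilter. We get an algebraically closed field $\KK$ of characteristic zero, infinite sets $I$ and $J$, and an $I\times J$ matrix $A$ all of whose finite square submatrices are invertible. Let $R_0\subseteq I$ be the set of $m-1$ distinguished rows, and put $E=I\sqcup J$.

For $i\in I$, let $u_i\colon E\to\KK$ be the function equal to the indicator of $i$ on $I$ and to row $i$ of $A$ on $J$. Let $U$ be the span of the $u_i$. By uniformity, the elements of $E$ are linearly independent functionals on $U$. For finite sets $R\subseteq I$ and $C\subseteq R\cup J$ with $|C|\leq|R|$, put
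$$
V(R,C)=\{u\in\langle u_i\mid i\in R\rangle\mid u|_C=0\}.
$$
This space has dimension $|R|-|C|$ and is an ultraproduct of contractions of the $L_\nu$. If its dimension is $m$, then it has a relation of degree $d$.

No non-zero form in the $u_i$ with $i\in R_0$ vanishes on all of $J$. Otherwise its product with two distinct such $u_i$ would be a relation of $V(R_0,\emptyset)$. So there is an ultrafilter on $J$ that contains the non-vanishing locus of each of these forms. It is non-principal since $|R_0|\geq2$. Let $\Omega$ be the corresponding ultrapower of $\KK$. A non-zero element of $U$ has finitely many zeros on $J$, so $U$ embeds into the field $\Omega$.

For a finite-dimensional subspace $V\subseteq U$, let $Y(V)\subseteq\PP(V^*)$ be defined by the forms in $\Sym V$ that evaluate to zero in $\Omega$. This variety is irreducible and non-degenerate, and passing to a subspace of $V$ corresponds to a linear projection. By the choice of the ultrafilter, $Y(V(R_0,\emptyset))=\PP^e$.

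\subsection{Finding a variety of small degree}

\begin{lm}\label{lm_degree}
Let $V=V(R,C)$ have dimension $s\geq m$. Then $\dim Y(V)\leq e$. If equality holds, then $\deg Y(V)\leq d+s-m$.
\end{lm}
\begin{proof}
The variety $Y(V)$ lies in the closure of the set of points of $\PP(V^*)$ given by $J\setminus C$. Consider the following condition on $s-m$ independent points: their annihilator $V'\subseteq V$ has a non-zero element of $\Sym^dV'$ that evaluates to zero in $\Omega$. This is a closed condition, and it holds for points from $J\setminus C$. So it holds for general points of $Y(V)$.

Thus $s-m$ successive projections from general points map $Y(V)$ into a hypersurface of degree $d$ in $\PP^{m-1}$. By (P3), this forces $\dim Y(V)\leq e$. If equality holds, then each of these projections is applied in codimension at least $2$ and lowers the degree by exactly $1$.
\end{proof}

Call $V=V(R,C)$ \emph{large} if $\dim Y(V)=e$ and $\dim V\geq d+m$. For large $V$, put $\Delta(V)=\deg Y(V)-\dim V$. By (P1) and the lemma,
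$$
-e\leq\Delta(V)\leq d-m\qquad\text{and}\qquad\deg Y(V)\geq3.
$$
Let $V\subseteq V^+$ be large spaces with $\dim V^+=\dim V+1$, and let $p$ be the centre of the projection $Y(V^+)\dashrightarrow Y(V)$. If this projection had degree at least $2$, then $d+\dim V+1-m\geq2(\dim V-e)$, which is false. So it is birational, and
\begin{equation}\label{eq_Delta}
\Delta(V^+)=\Delta(V)+\mult_pY(V^+)-1.
\end{equation}

\begin{lm}\label{lm_allon}
There are finite sets $R_1\subseteq I$ and $C\subseteq R_1\cup J$ such that the following holds for all finite $R\supseteq R_1$, where $V_R=V(R,C)$ and $Y_R=Y(V_R)$.
\begin{itemize}
\item[(a)] The space $V_R$ is large, and $\Delta(V_R)=\Delta_0$ is independent of $R$.
\item[(b)] Every element of $(R\cup J)\setminus C$ defines a point of $Y_R$.
\item[(c)] For $i\in I\setminus R$, the projection $Y_{R\cup\{i\}}\dashrightarrow Y_R$ is birational and its centre is a smooth point.
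\end{itemize}
\end{lm}
\begin{proof}
For finite $C\subseteq E$, let $U^C=\{u\in U\mid u|_C=0\}$. Say that $c\in E$ is \emph{off} $C$ if some form in $\Sym U^C$ evaluates to zero in $\Omega$ but not at $c$.

Suppose that $c_t$ is off $C_{t-1}=\{c_1,\dots,c_{t-1}\}$ for $t=1,\dots,n$. Choose $R\supseteq R_0$ with $|R|\geq n+d+m$ that contains all rows involved in these elements and forms. Then $V(R,\emptyset)$ is large, and each $V(R,C_t)$ arises from $V(R,C_{t-1})$ by projecting from a point outside the variety. So all these spaces are large, and by \eqref{eq_Delta} each step raises $\Delta$ by $1$. Hence $n\leq d-m+e$.

Take a maximal such sequence and put $C=C_n$. Then no element is off $C$, which gives (b). With $R_1$ the set chosen above, $V_R$ is large for all $R\supseteq R_1$ by Lemma \ref{lm_degree}. By (b) and \eqref{eq_Delta}, the number $\Delta(V_R)$ is non-decreasing in $R$. It is bounded, so we can enlarge $R_1$ to make it constant. Then \eqref{eq_Delta} shows that the centres in (c) have multiplicity $1$.
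\end{proof}

All the $Y_R$ have the same function field, which is a subfield $\FF$ of $\Omega$.

\begin{lm}\label{lm_scroll}
There are $f\in\FF\setminus\KK$ and $b\in\NN$ such that $N_R=\{u\in V_R\mid fu\in V_R\}$ has codimension at most $b$ in $V_R$ for all finite $R\supseteq R_1$.
\end{lm}
\begin{proof}
Fix $R$. For $i\in I\setminus R$, write $V_{R\cup\{i\}}=V_R\oplus\KK w_i$. The blow-up of $Y_{R\cup\{i\}}$ at the smooth point $i$ has a birational morphism to $Y_R$. It maps the exceptional divisor onto an $(e-1)$-plane $\Lambda_i\subseteq Y_R$. So $w_i$ is a rational section of $\cO(1)$ on the normalisation of $Y_R$ with at most simple poles, all lying over $\Lambda_i$. If there were only finitely many planes $\Lambda_i$, then all $w_i$ would lie in the finite-dimensional space of sections of a single coherent sheaf. But the $w_i$ are linearly independent. So $Y_R$ contains infinitely many $(e-1)$-planes, and is therefore covered by a one-parameter family of them.

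A general point of $Y_R$ lies on only one $(e-1)$-plane in $Y_R$. For $e=1$ this is trivial. For $e\geq2$ it follows by applying (P4) to a general surface section, since $\deg Y_R\geq3$. The linear birational map $Y_R\dashrightarrow Y_{R_1}$ sends a general plane of the family onto an $(e-1)$-plane. By uniqueness, the families for different $R$ are parametrised by one smooth projective curve $\Sigma$, and they define the same subfield $\KK(\Sigma)\subseteq\FF$.

The family for $R$ is given by a rank $e$ quotient $\cE_R$ of $V_R\otimes\cO_\Sigma$, whose projective bundle maps birationally onto $Y_R$. Hence $V_R\subseteq H^0(\cE_R)$ and $\deg\cE_R=\deg Y_R=\dim V_R+\Delta_0$. As $\cE_R$ is globally generated, it contains $\cO_\Sigma^e$ with a quotient of length $\deg\cE_R$. So $h^0(\cE_R)\leq\deg\cE_R+e$, and $V_R$ has codimension at most $\Delta_0+e$ in $H^0(\cE_R)$.

Choose a non-constant $f\in\KK(\Sigma)$ with pole divisor $D$. Multiplication by $f$ maps $H^0(\cE_R(-D))$ into $H^0(\cE_R)$, and the former has codimension at most $e\deg D$ in the latter. So $b=e\deg D+\Delta_0+e$ works.
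\end{proof}

\subsection{Returning to finite matrices}

\begin{proof}[End of the proof of Proposition \ref{prop_key}]
Put $N=\bigcup_RN_R$. Both $N$ and the spaces $(f-t)N$ for $t\in\KK$ have codimension at most $b$ in $U^C=\bigcup_RV_R$. The elements of $E\setminus C$ are independent functionals on $U^C$. So at most $b$ of them vanish on $N$. Let $C'$ consist of these and the elements of $C$.

For $u,u'\in N$, the quadric $u\cdot(fu')-(fu)\cdot u'$ evaluates to zero in $\Omega$. By Lemma \ref{lm_allon}(b), it vanishes at every $c\in E\setminus C$. Hence for each $c\notin C'$ there is a $\xi_c\in\KK$ with
$$
(fu)(c)=\xi_c\,u(c)\qquad\text{for all }u\in N.
$$
The elements $c\notin C'$ with $\xi_c=t$ vanish on $(f-t)N$, so there are at most $b$ of them. Put $\xi_c=0$ for $c\in C'$. Then no value occurs more than $b+|C'|$ times in $\xi$.

The $u\in N$ for which $fu$ vanishes on $C'$ form a subspace of finite codimension in $U$. For these, the function $\xi u$ equals $fu$ and so lies in $U$. This means that $\sum_iu(i)(\xi_i-\xi_j)A_{ij}=0$ for all $j\in J$. Hence the matrix $M=((\xi_i-\xi_j)A_{ij})$ has finite rank $\rho$.

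It remains to see that $\xi$ is an ultraproduct of vectors. Choose $R\subseteq I$ of size $\rho+1$ and let $P\subsetneq\KK^R$ be the column space of $M[R,J]$. Any $\rho+1$ columns of $A[R,J]$ are independent, so at most $\rho$ of them lie in $P$. For every other column $j$, the value $\xi_j$ is the unique $t$ with $((\xi_i-t)A_{ij})_{i\in R}\in P$. So $\xi|_J$ is defined by a first-order formula with finitely many parameters. The same holds for $\xi|_I$, by exchanging rows and columns.

By \L o\'s's theorem, almost all $L_\nu$ have a $\max(\rho,b+|C'|)$-good vector. This contradicts the choice of the $L_\nu$.
\end{proof}

\section{Closed classes contained in $\cW_k$}\label{sec_dcc}

In this section $K$ has arbitrary characteristic, and we prove the chain condition in Theorem \ref{thm_dcc}. We may assume that $k\geq1$, and we put $h=3k+1$. We decompose each member of $\cW_k$ along a tree, describe the pieces by boundedly many parameters for each vertex and edge, and apply a Gr\"obner argument to these parameters.

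\subsection{Linked decompositions}

\begin{de}
A \emph{decomposition} of a subspace $L$ on $E$ is a finite rooted tree $T$ with a possibly empty set $F_v\subseteq E$ for each vertex $v$, subject to the following conditions.
\begin{itemize}
\item[(1)] The root has set $E$, and each leaf has a set of size at most $1$.
\item[(2)] If $v$ has children $c_1,\dots,c_s$ with $s\geq1$, then $F_v=F_{c_1}\sqcup\dots\sqcup F_{c_s}$. Moreover, there are distinct $a_0,\dots,a_s\in K$ such that the vector $x$ with value $a_0$ on $E\setminus F_v$ and value $a_t$ on $F_{c_t}$ satisfies $\delta_L(x)\leq h$.
\end{itemize}
The \emph{width} of $v$ is $j_v=\lambda_L(F_v)$, which is at most $h$ by Lemma \ref{lm_delta}(b). The decomposition is \emph{linked} if, for every vertex $u$ and descendant $w$, the least width on the path from $u$ to $w$ equals $\min\{\lambda_L(Z)\mid F_w\subseteq Z\subseteq F_u\}$.
\end{de}

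The next proof follows the usual construction of decompositions from balanced separations, as in \cite{oum-seymour}.

\begin{lm}
Every $L\in\cW_k$ has a decomposition.
\end{lm}
\begin{proof}
We work downwards from the root and keep all widths at most $2k+1$. Let $F$ be the set of a vertex, with $|F|\geq2$. If $\lambda_L(F)\leq2k$, then we split $F$ into one element and the rest. This satisfies (2) by Lemma \ref{lm_delta}(b).

Suppose that $\lambda_L(F)=2k+1$. Choosing bases of columns and rows in the two blocks defining $\lambda_L(F)$, we find a minor $N$ on $F\sqcup S$ with $|S|=\lambda_N(F)=2k+1$. Let $x$ be balanced on $S$ with $\delta_N(x)\leq k$. For each level set $G$ of $x$, Lemma \ref{lm_delta} gives
$$
\lambda_L(G\cap F)=\lambda_N(G\cap F)\leq\lambda_N(G)+|G\cap S|\leq2k.
$$
In particular $G\cap F\neq F$. We take the non-empty sets $G\cap F$ as children. Giving all elements outside $F$ one new value yields a vector with displacement rank at most $k+|S|=h$, by Lemma \ref{lm_delta}(b) and (c).
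\end{proof}

The following uncrossing argument is that of \cite{ggw02}; see also \cite{thomas,erde}. The new point is that it preserves condition (2).

\begin{lm}
Every $L\in\cW_k$ has a linked decomposition.
\end{lm}
\begin{proof}
Write $\lambda=\lambda_L$. Let $\Phi_r(T)$ be the number of downward paths in $T$, including single vertices, on which all widths are at least $r$. Choose a decomposition with $(\Phi_h,\dots,\Phi_1)$ lexicographically minimal. Suppose that linkedness fails for $u$ and $w$. Then $\ell=\min\{\lambda(Z)\mid F_w\subseteq Z\subseteq F_u\}$ is smaller than all widths on the path from $u$ to $w$. Call a descendant of $u$ \emph{lateral} if it is neither on this path nor a descendant of $w$. Choose $Z$ attaining $\ell$ that splits the sets of as few lateral vertices as possible.

We build a new tree $T'$ from two pieces. The \emph{outer} piece is $T$ without the proper descendants of $w$. In it, we replace $F_v$ by $F_v\cup Z$ for $v$ on the path and by $F_v\setminus Z$ for lateral $v$. The \emph{inner} piece is the subtree at $u$, with each $F_v$ replaced by $F_v\cap Z$. We identify the outer $w$ and the inner $u$ to a single vertex $z$, whose set is $Z$.

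To check (2), let $v$ be a non-leaf in the subtree at $u$, with vector $x$. For the inner copy of $v$, change $x$ outside $Z$ to its constant value on $E\setminus F_u$. By Tutte's linking theorem there is a minor $N$ on $Z\cup(E\setminus F_u)$ with $\lambda_N(Z)=\ell$. The new vector agrees with $x$ on this set, so it has displacement rank at most $h$ by Lemma \ref{lm_delta}(a) and (c). For the outer copy of $v\neq w$, change $x$ on $Z$ to its constant value on $F_w$, and use a minor on $(E\setminus Z)\cup F_w$ in the same way. So $T'$ is a decomposition.

We do not count $z$ as a copy of any vertex. We claim that no copy of $v$ has width larger than $j_v$, and that if one of two copies has width $j_v$, then the other has width at most $\ell$. Put $G=F_v$. For $v$ on the path, the claim follows from $\lambda(G\cap Z)+\lambda(G\cup Z)\leq\lambda(G)+\ell$, as both terms on the left are at least $\ell$. For lateral $v$, we also use $\lambda(G\setminus Z)+\lambda(Z\setminus G)\leq\lambda(G)+\ell$. We find that $\lambda(G\cap Z)$ and $\lambda(G\setminus Z)$ are at most $\lambda(G)$, with equality only if $Z\cup G$, respectively $Z\setminus G$, attains $\ell$. If $Z$ splits $G$, then both of these sets split fewer lateral sets than $Z$, so both inequalities are strict. If it does not, then one copy is empty. This proves the claim.

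Now let $r$ descend from $h$ to $\ell+1$. Assume that $\Phi_{r'}(T')=\Phi_{r'}(T)$ for all $r'>r$, and that every vertex of width larger than $r$ has a copy of the same width. By the claim, each vertex has at most one copy of width at least $r$. The paths counted by $\Phi_r(T')$ avoid $z$, so they map injectively to those counted by $\Phi_r(T)$. By minimality this map is bijective, which gives the assumption for the next step. But for $r=\ell+1$, the path from $u$ to $w$ is not in the image. This is a contradiction.
\end{proof}

Say that $w$ is \emph{tied to} $v$ if $w$ is equal to $v$ or is a descendant of $v$, we have $j_w=j_v$, and no vertex between them has smaller width.

For $F\subseteq E$, put $W(F)=L/(L_F+L_{E\setminus F})$. Then $W(F)=W(E\setminus F)$, and projection identifies this space with $L^F/L_F$. Let
$$
P(F)=\{(y|_F,[y])\mid y\in L\}\subseteq K^F\oplus W(F).
$$
This is the graph of the surjection $L^F\to W(F)$. By a minor of $P(F)$ we mean the result of deleting and contracting elements of $F$ only.

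\begin{lm}\label{lm_gauge}
In a linked decomposition, there are identifications $W(F_v)=K^{j_v}$ such that $P(F_w)$ is a minor of $P(F_v)$ whenever $w$ is tied to $v$.
\end{lm}
\begin{proof}
We choose them from the root downwards. Let $u$ be the nearest proper ancestor of $w$ with $j_u\leq j_w$. If there is none, or if $j_u<j_w$, then we choose freely.

Otherwise put $F=F_w$ and $G=E\setminus F_u$. By linkedness and Tutte's theorem, there is a minor $N=L/C\setminus D$ on $F\cup G$ with $\lambda_N(F)=j_w$. Comparing dimensions in $L_F\subseteq N_F\subseteq N^F\subseteq L^F$ gives $N_F=L_F$ and $N^F=L^F$. The same holds for $G$. So we have isomorphisms
$$
W(F)\cong N/(N_F+N_G)\cong W(G)=W(F_u),
$$
which match the classes of each $y\in L$ that vanishes on $C$. Under this identification, $P(F_u)/C\setminus D=P(F_w)$. The general case follows by composing these minors.
\end{proof}

\subsection{Parameters}

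Fix a linked decomposition of $L$, identifications as in Lemma \ref{lm_gauge}, and a basis $B$ of $L$. Let $v$ have children $c_1,\dots,c_s$, and put $G_0=E\setminus F_v$, $G_t=F_{c_t}$ and $W_t=W(G_t)$. Let $N_v$ be the image of $L$ in $W_0\oplus\dots\oplus W_s$. Then
\begin{equation}\label{eq_glue}
P(F_v)=\{(y_1,\dots,y_s,q_0)\mid\exists q_1,\dots,q_s\colon(y_t,q_t)\in P(G_t),\ (q_0,\dots,q_s)\in N_v\}.
\end{equation}
Indeed, a vector of $L$ with image $(q_0,\dots,q_s)$ can be corrected by elements of the spaces $L_{G_t}$ so that it restricts to the $y_t$.

Let $H_t\subseteq W_t$ consist of the classes of the $y\in L$ that vanish on $B\cap G_t$, and put $n_t=\dim H_t$. Note that $H_t$ is the minor of $P(G_t)$ obtained by contracting $B\cap G_t$ and deleting the rest.

\begin{lm}\label{lm_node}
There are linear maps $\alpha_t\colon W_t\to K^h$, $\beta_t\colon K^h\to K^{n_t}$ and $\gamma_t\colon W_t\to K^{n_t}$ such that $\alpha_t$ vanishes on $H_t$, the map $\gamma_t$ is bijective on $H_t$, and $N_v$ is defined by
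\begin{equation}\label{eq_node}
\gamma_tq_t=\sum_{t'\neq t}\frac{\beta_t\alpha_{t'}q_{t'}}{a_t-a_{t'}}\qquad(t=0,\dots,s).
\end{equation}
\end{lm}
\begin{proof}
We first show that $\bigoplus_tW_t=N_v\oplus\bigoplus_tH_t$. If $y\in L$ has all its classes in the $H_t$, then it can be corrected by elements of the $L_{G_t}$ to vanish on $B$. So its classes are zero. Conversely, given $y_0,\dots,y_s\in L$, let $y\in L$ agree with $y_t$ on $B\cap G_t$ for all $t$. Then the class of $y_t-y$ in $W_t$ lies in $H_t$.

Choose complements $H'_t$ to the $H_t$. Then $N_v$ is the graph of a map with blocks $A_{tt'}\colon H'_{t'}\to H_t\cong K^{n_t}$. Let $a$ act on $W_t$ as the scalar $a_t$. Since $N_v=L/\bigoplus_tL_{G_t}$, we have $\dim(N_v+aN_v)/N_v=\delta_L(x)\leq h$, where $x$ is the vector in (2). So the block matrix $((a_t-a_{t'})A_{tt'})$ factors as $(\beta_t\alpha_{t'})$ through $K^h$. Extend $\alpha_t$ by zero on $H_t$, and put $\gamma_t(q'+q'')=q''-A_{tt}q'$ for $q'\in H'_t$ and $q''\in H_t$.
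\end{proof}

The lemma has the following consequence, which is the reason for using these coordinates.
\begin{itemize}
\item[(*)] Imposing $q_t\in H_t$ and then forgetting $q_t$ turns \eqref{eq_node} into the same system with the index $t$ left out.
\end{itemize}

For a leaf $v$, the space $P(F_v)$ is of one of four kinds. The set $F_v$ is empty; or it is a singleton and $P(F_v)$ is $0$ or $K$, with $j_v=0$; or it is a singleton and $P(F_v)$ is spanned by $(1,\tau_v)$, with $j_v=1$.

We now separate the discrete data from the continuous data. Order the children of each vertex. The \emph{type} of a leaf is its kind, the type of any other vertex $v$ is $(j_v,n_0)$, and the type of the edge from $v$ to $c_t$ is $(j_{c_t},n_t)$. There are finitely many types. The ordered tree together with its types is the \emph{shape}, which we again denote by $T$.

Let $\Par(T)$ be the affine space whose coordinates are the entries of $(a_0,\alpha_0,\beta_0,\gamma_0)$ for each non-leaf, of $(a_t,\alpha_t,\beta_t,\gamma_t)$ for each edge, and $\tau_v$ for each leaf of the fourth kind. Let $\theta\in\Par(T)$ be a point such that $a_0,\dots,a_s$ are distinct at each non-leaf. Then \eqref{eq_glue} and \eqref{eq_node} recursively define spaces $P_v(\theta)$. At the root, whose width is $0$, we get a subspace $L(\theta)$ on the set of non-empty leaves.

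Call such a $\theta$ \emph{admissible} if at each non-leaf the equations \eqref{eq_node} are linearly independent, and each $P_v(\theta)$ is the graph of a surjection from a subspace of $K^{F_v}$ onto $K^{j_v}$. The point constructed above from $L$ is admissible and satisfies $L(\theta)=L$. We call it a \emph{parameter of} $L$.

The admissible points form an open set, on which $\theta\mapsto L(\theta)$ is a morphism to a Grassmannian. This follows by induction from the leaves. If the conditions hold at the children of $v$, then the surjections make the fibre product in \eqref{eq_glue} transversal, and forgetting $q_1,\dots,q_s$ is injective on it. So $P_v(\theta)$ is a morphism wherever the equations at $v$ are independent, and the remaining conditions at $v$ are open.

\begin{de}
An \emph{embedding} $\varphi\colon T\to T'$ of shapes assigns to each vertex $v$ of $T$ two vertices $v^+,v^-$ of $T'$ such that:
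\begin{itemize}
\item[(1)] if $v$ is the root of $T$, then $v^+$ is the root of $T'$;
\item[(2)] $v^-$ is tied to $v^+$ and has the same type as $v$;
\item[(3)] $c\mapsto c^+$ is an order-preserving injection from the children of $v$ to the children of $v^-$ that preserves the types of the edges.
\end{itemize}
\end{de}

Embeddings can be composed. An embedding induces a coordinate projection $\varphi^*\colon\Par(T')\to\Par(T)$, which reads the coordinates of $v$ from $v^-$ and those of the edge $vc$ from the edge $v^-c^+$. We write $\varphi_*$ for the induced map on polynomials.

\begin{lm}\label{lm_minor}
Let $\theta'\in\Par(T')$ be a parameter of $L'$ and let $\varphi\colon T\to T'$ be an embedding. Then $L(\varphi^*\theta')$ is a minor of $L'$, up to a bijection of ground sets.
\end{lm}
\begin{proof}
We show by induction from the leaves that $P_v(\varphi^*\theta')$ is a minor of $P(F_{v^+})$. By Lemma \ref{lm_gauge}, we may replace $v^+$ by $v^-$. For a leaf we are then done. Otherwise, consider \eqref{eq_glue} at $v^-$. For each child of the form $c^+$, pass to the minor given by the induction hypothesis. For every other child, pass to the minor $H_t$. By (*), the result is $P_v(\varphi^*\theta')$.
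\end{proof}

\subsection{The chain condition}

We need the Lemma on Trees of Robertson and Seymour, in the form given in \cite[Section 3]{ggw02}, with labels moved from edges to vertices.

\begin{lm}\label{lm_trees}
Consider a countable disjoint union of finite rooted trees whose vertices have widths in $\{0,\dots,h\}$. Let $\preceq$ be a quasi-order on the vertices that has no infinite strictly descending sequence, and such that $w\preceq v$ whenever $w$ is tied to $v$. If $\preceq$ is not a well-quasi-order, then there is an infinite antichain such that the set of children of its members is well-quasi-ordered.
\end{lm}

\begin{lm}\label{lm_wqo}
For each $n\in\NN$, let $T_n$ be a shape and let $\mu_n$ be a monomial on $\Par(T_n)$. Then there are $n<m$ and an embedding $\varphi\colon T_n\to T_m$ such that $\varphi_*\mu_n$ divides $\mu_m$.
\end{lm}
\begin{proof}
Each vertex $v$ of the union of the $T_n$ determines a subtree, together with the part of the monomial in the coordinates of that subtree. Write $v\preceq v'$ if some embedding of these subtrees maps the first monomial to a divisor of the second. There are finitely many shapes with a monomial of bounded size and degree. So the hypotheses of Lemma \ref{lm_trees} hold.

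Suppose that we have an infinite antichain as in that lemma. By Dickson's lemma, we may assume that its members have the same type and that the monomials in their own coordinates form a divisibility chain. To each member, attach the ordered list of its children, each recorded with the type and the monomial of the edge leading to it. The entries of these lists are well-quasi-ordered. By Higman's lemma, one list embeds into a later one. Then the two members are comparable, a contradiction. So $\preceq$ is a well-quasi-order, and we apply this to the roots.
\end{proof}

We finish with the equivariant Gr\"obner argument of \cite{cohen,hillar-sullivant}. For earlier uses of this argument with trees, see \cite{barter,laudone-snowden}.

\begin{proof}[Proof of Theorem \ref{thm_dcc}]
The first claim is Lemma \ref{lm_W}(a). Suppose that $\cW_k\supseteq\cX_1\supsetneq\cX_2\supsetneq\dots$ are closed classes. Choose $L_n\in\cX_n\setminus\cX_{n+1}$, with a shape $T_n$ and a parameter $\theta_n$. For a shape $T$, let $I_n(T)$ be the ideal of polynomials on $\Par(T)$ that vanish at $\varphi^*\theta_m$ for all $m\geq n$ and all embeddings $\varphi\colon T\to T_m$. Then $I_n(T)\subseteq I_{n+1}(T)$, and $\varphi_*I_n(T)\subseteq I_n(T')$ for every embedding $\varphi\colon T\to T'$.

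The points of $\Par(T_n)$ that are not admissible or that satisfy $L(\theta)\in\cX_{n+1}$ form a closed set. This set does not contain $\theta_n$. By Lemma \ref{lm_minor}, it contains $\varphi^*\theta_m$ for all $m>n$ and all $\varphi$. Hence $I_n(T_n)\subsetneq I_{n+1}(T_n)$.

Order the coordinates of $\Par(T)$ recursively: first those of the root, and then, for each child in turn, those of the edge followed by those of the subtree. Embeddings preserve this order, so they commute with taking lexicographic leading monomials. Let $\mu_n$ be a leading monomial of $I_{n+1}(T_n)$ that is not a leading monomial of $I_n(T_n)$. By Lemma \ref{lm_wqo}, some $\varphi_*\mu_n$ divides $\mu_m$ with $n<m$. But $\varphi_*\mu_n$ is a leading monomial of $I_{n+1}(T_m)\subseteq I_m(T_m)$. This contradicts the choice of $\mu_m$.
\end{proof}

\section{Further questions}

\subsection*{Positive characteristic}
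The trisecant lemma fails for the curve $(t:t^q:t^{q^2}:\dots)$, where $q$ is a power of the characteristic, and this reflects a real difficulty. For general $v\in K^E$, the Gabidulin code $\langle v,v^q,\dots,v^{q^{r-1}}\rangle$ is uniform. These codes generate a proper closed class, since their matrices satisfy $\rk(A_{ij}^q-A_{ij})_{i,j}\leq1$. By specialising $v$, one sees that this class contains every subspace defined over $\FF_q$. So the chain condition for proper closed classes generated by uniform subspaces would, in this characteristic, imply the well-quasi-ordering of all $\FF_q$-representable matroids. Is there a version of Theorem \ref{thm_cauchy} that allows Frobenius twists?

\subsection*{Excluding a planar graph}
Over a finite field, excluding a planar graph bounds the branch-width \cite{ggw07}. Over an infinite field, the classes $\cW_k$ seem to be the natural replacement for bounded branch-width. Is every closed class that contains no realisation of the matroid of some fixed planar graph contained in some $\cW_k$? By Theorem \ref{thm_dcc}, a positive answer would give Draisma's conjecture for all such classes.

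\subsection*{Bounds}
Our proofs give no explicit bound on the number $k$ in Theorem \ref{thm_cauchy} or on the degrees of the equations in the Main Theorem. Can the number $k$ in Proposition \ref{prop_key} be taken polynomial in $m$ and $d$?

\begin{thebibliography}{99}
\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem{barter} D. Barter, \emph{Noetherianity and rooted trees}, arXiv:1509.04228.
\bibitem{cgms} A. Caminata, N. Giansiracusa, H.-B. Moon, L. Schaffler, \emph{Equations for point configurations to lie on a rational normal curve}, Adv. Math. 340 (2018).
\bibitem{cohen} D. E. Cohen, \emph{Closure relations, Buchberger's algorithm, and polynomials in infinitely many variables}, Lecture Notes in Comput. Sci. 270, Springer, 1987.
\bibitem{draisma} J. Draisma, \emph{Noetherianity up to symmetry}, Lecture Notes in Math. 2108, Springer, 2014.
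\bibitem{draisma-eggermont} J. Draisma, R. H. Eggermont, \emph{Pl\"ucker varieties and higher secants of Sato's Grassmannian}, J. Reine Angew. Math. 737 (2018).
\bibitem{erde} J. Erde, \emph{A unified treatment of linked and lean tree-decompositions}, arXiv:1703.03756.
\bibitem{ggw02} J. Geelen, B. Gerards, G. Whittle, \emph{Branch-width and well-quasi-ordering in matroids and graphs}, J. Combin. Theory Ser. B 84 (2002), 270--290.
\bibitem{ggw07} J. Geelen, B. Gerards, G. Whittle, \emph{Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids}, J. Combin. Theory Ser. B 97 (2007).
\bibitem{ggw14} J. Geelen, B. Gerards, G. Whittle, \emph{Solving Rota's conjecture}, Notices Amer. Math. Soc. 61 (2014), 736--743.
\bibitem{harris} J. Harris, \emph{Algebraic geometry: a first course}, Springer, 1992.
\bibitem{heinig-rost} G. Heinig, K. Rost, \emph{Algebraic methods for Toeplitz-like matrices and operators}, Birkh\"auser, 1984.
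\bibitem{hillar-sullivant} C. J. Hillar, S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}, Adv. Math. 229 (2012).
\bibitem{kkm} T. Kailath, S.-Y. Kung, M. Morf, \emph{Displacement ranks of matrices and linear equations}, J. Math. Anal. Appl. 68 (1979).
\bibitem{kumar} S. Kumar, \emph{Counter example to a strong matroid minor conjecture}, arXiv:2412.04288.
\bibitem{laudone-snowden} R. P. Laudone, A. Snowden, \emph{Systems of ideals parametrized by combinatorial structures}, arXiv:2304.03686.
\bibitem{nekrasov} I. Nekrasov, \emph{Dual infinite wedge is $\GL_\infty$-equivariantly noetherian}, preprint, 2020.
\bibitem{oum-seymour} S. Oum, P. Seymour, \emph{Approximating clique-width and branch-width}, J. Combin. Theory Ser. B 96 (2006), 514--528.
\bibitem{oxley} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.
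\bibitem{petrakiev} I. Petrakiev, \emph{A step in Castelnuovo theory via Gr\"obner bases}, arXiv:math/0604517.
\bibitem{rs} N. Robertson, P. D. Seymour, \emph{Graph minors XX. Wagner's conjecture}, J. Combin. Theory Ser. B 92 (2004), 325--357.
\bibitem{thomas} R. Thomas, \emph{A Menger-like property of tree-width: the finite case}, J. Combin. Theory Ser. B 48 (1990).
\end{thebibliography}

\end{document}
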